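\documentclass[a4paper]{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Uniqueness in phaseless inverse scattering with single point sources on disjoint surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an acoustic obstacle or medium from the modulus of the total field at one frequency. Sources and receivers lie on pieces of two disjoint closed analytic surfaces, neither of which surrounds the scatterer. The known uniqueness theorem in this geometry uses superpositions of point sources. We prove that single point sources suffice under any one of several geometric conditions. These cover all surfaces reaching beyond $1+\sqrt2$ times the radius of a ball that contains the scatterer, all pairs of spheres centred outside its convex hull, and a dense class of surfaces in arbitrary position. No assumption on Dirichlet eigenvalues is needed. For locally rough surfaces we also dispense with superposition, and no condition on position is required if one of the two measurement curves is a circular arc.
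\end{abstract}

\section{Introduction}

In inverse scattering one seeks to identify an object from the waves that it scatters. The classical uniqueness theory assumes that the complex field is known \cite{CK13}. In optics and in many other applications only its modulus can be recorded, and one then asks how much phaseless information is enough.

A common way to compensate for the missing phase is to let two incident waves interfere. Let $v(x,z)$ be the total field at $x$ generated by a point source at $z$. Zhang, Sun, Guo and Liu \cite{ZSGL} place the receivers $x$ and the sources $z$ on open pieces $\Sigma$ and $\Gamma$ of the analytic boundaries of two disjoint domains outside the scatterer. Assuming that $k^2$ is not a Dirichlet eigenvalue of these domains, they prove that
\begin{equation}\label{three}
|v(x,z_0)|,\qquad |v(x,z)|,\qquad |v(x,z_0)+v(x,z)|,\qquad (x,z)\in\Sigma\times\Gamma,
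\end{equation}
determine an obstacle with its boundary condition, or a refractive index. Here $z_0$ is a fixed additional source. They treat locally rough surfaces in the same way. Superpositions are also used in \cite{XZZ}, with point sources on two enclosing spheres, and in \cite{Xu}, with plane waves.

Results without superposition have required other measurement geometries. Klibanov \cite{Kli14} uses an interval of frequencies. Novikov \cite{Nov15} works at one frequency with sources and receivers in open subsets of space, so that the data depend on six variables. For holographic data on a plane we refer to \cite{Nov23, NS26}. The closest result known to us is that of Wang and Liao \cite{WL}. They recover a real $H^2$ potential, with optimal logarithmic stability, from $|v(x,z)|$ when $x$ and $z$ lie on \emph{the same} closed analytic surface \emph{enclosing} the potential. Their proof continues the data along this surface to the diagonal $x=z$, where the singularity of the point source reveals the phase. In the geometry of \cite{ZSGL} the surfaces are disjoint and the diagonal cannot be reached in this way.

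In this paper we keep the geometry of \cite{ZSGL} and use only the second function in \eqref{three}. Theorem \ref{thm:main} shows that it determines the obstacle and its boundary condition, or the possibly absorbing medium, in each of the following situations, among others.
\begin{itemize}
\item The scatterer lies in a ball of radius $R$, and each of the two closed surfaces has a point at distance greater than $(1+\sqrt2)R$ from its centre. The surfaces are otherwise arbitrary, and may lie on opposite sides of the scatterer.
\item The surfaces are spheres centred outside the convex hull of the scatterer.
\item The positions are arbitrary, and one surface belongs to a certain class. This class is dense and depends only on a compact set known to contain the scatterer (Theorem \ref{thm:dense}).
\end{itemize}
The eigenvalue assumptions are removed as well. We do not know whether single sources suffice for \emph{every} pair of surfaces in every position. In that generality we show that one function built from the last two in \eqref{three} is enough (Theorem \ref{thm:any}), which contains the theorem of \cite{ZSGL} on bounded scatterers.

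The idea is to replace the diagonal by the complex cone $(x-z)\cdot(x-z)=0$, along which the point source branches. The equality of two sets of data persists on the smallest complex analytic sets containing the two surfaces. These sets are large, however small the radius of analyticity of the surfaces may be, and a sharp estimate in the bidisc shows that their product meets the cone. The splitting of the intensity into even and odd parts in $|x-z|$ appears in \cite{WL}. The holomorphic continuation of solutions is classical \cite{ACL, Vekua}, and the interplay of complexified surfaces with such cones is familiar from reflection problems \cite{EK}.

Bounded scatterers are treated in section \ref{sec:bounded}, and locally perturbed half-planes in section \ref{sec:half}.

\section{Uniqueness for bounded scatterers}\label{sec:bounded}

\subsection{Problem setting}

Fix a wavenumber $k>0$, and let $D\subset\R^3$ be a bounded open set with $C^2$ boundary and connected exterior. For $z\notin\overline D$ the total field is
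\[
v(x,z)=\Phi(x,z)+v^s(x,z),\qquad \Phi(x,z)=\frac{\ee^{\ii k|x-z|}}{4\pi|x-z|},
\]
where $v^s(\cdot,z)$ is radiating, that is, satisfies the Sommerfeld condition. For an obstacle,
\[
\Delta v+k^2v=-\delta_z\ \text{ in }\R^3\setminus\overline D,\qquad \mathscr Bv=0\ \text{ on }\partial D,
\]
with $\mathscr Bv=v$ or $\mathscr Bv=\partial_\nu v+\ii k\lambda v$ and a constant $\lambda\ge0$. For a medium,
\[
\Delta v+k^2nv=-\delta_z\ \text{ in }\R^3,
\]
where $n$ is piecewise continuous, $\re n>0$, $\im n\ge0$, and $n=1$ outside $D$. Both problems are well posed \cite{CK13}. On $(\R^3\setminus\overline D)^2$ the function $v^s$ is real analytic, symmetric in $x$ and $z$, and a solution of the Helmholtz equation in each variable.

\begin{definition}[Admissible surface]
Let $\Omega$ be a bounded domain whose boundary is a connected real analytic surface. Any nonempty relatively open set $\Gamma\subset\partial\Omega$ is called admissible with respect to $\Omega$.
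\end{definition}

\begin{remark}
In \cite{ZSGL} it is required in addition that $\partial\Omega$ be a topological sphere and that $k^2$ not be a Dirichlet eigenvalue of $-\Delta$ in $\Omega$.
\end{remark}

\begin{problem}\label{prob}
Let $\Sigma$ and $\Gamma$ be admissible with respect to $G$ and $\Omega$. From $\{|v(x,z)|: x\in\Sigma,\ z\in\Gamma\}$, find $D$ and $\mathscr B$ in the case of an obstacle, or $n$ in the case of a medium.
\end{problem}

We compare two obstacles or two media, indexed by $j=1,2$. They are said to \emph{coincide} if $D_1=D_2$ and $\mathscr B_1=\mathscr B_2$, or if $n_1=n_2$, respectively. Put $K=\overline D_1\cup\overline D_2$ and let $E$ be the unbounded component of $\R^3\setminus K$. Throughout this section we assume
\begin{equation}\label{standing}
\overline G\cup\overline\Omega\subset E,\qquad \overline G\cap\overline\Omega=\emptyset .
\end{equation}
The first inclusion is also used, tacitly, in \cite{ZSGL}. We write $w=v_1^s-v_2^s$ on $E\times E$.

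Our geometric conditions are listed next. A sphere \emph{separates} two sets if they lie in different components of its complement; the set $K$ may be in either one.

\begin{itemize}
\item[(A)] There are $x\in\partial G$, $z\in\partial\Omega$ and a sphere $\partial B(c,R)$ separating $\{x,z\}$ from $K$ such that
\begin{equation}\label{A}
R^2|x-z|^2<\big(|x-c|^2-R^2\big)\big(|z-c|^2-R^2\big).
\end{equation}
\item[(B)] $G$ is a ball, and for some $z\in\partial\Omega$ a sphere separates $\overline G\cup\{z\}$ from $K$.
\item[(C)] $G$ and $\Omega$ are balls whose centres lie outside the convex hull of $K$.
\item[(D)] There is a ball $B(c,2\delta)\subset E$ such that no holomorphic function on $\{\xi\in\C^3:|\xi-c|<\delta\}$, other than zero, vanishes on $\partial G\cap B(c,\delta)$.
\end{itemize}
By reciprocity, $G$ and $\Omega$ may be interchanged in (B) and (D).

\begin{remark}
If $K\subset B(0,R)$, then \eqref{A} holds whenever $|x|,|z|>(1+\sqrt2)R$. Indeed, for $R=1$ we have $(|x|^2-1)(|z|^2-1)=(|x||z|+1)^2-(|x|+|z|)^2$, and this exceeds $(|x|+|z|)^2$ because $(|x|-\sqrt2)(|z|-\sqrt2)>1$. Taking $c=x$ shows that (A) also holds if $\sqrt2\,|x-z|<\operatorname{dist}(x,K)$, even inside a cavity of the scatterer. The points $x$ and $z$ need not belong to $\Sigma$ and $\Gamma$.
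\end{remark}

\subsection{Preliminary lemmas}

We shall use the following consequence of Rellich's lemma.
\begin{itemize}
\item[(R)] A radiating solution in $E$ minus a finite set vanishes identically if its real part vanishes on a nonempty open set.
\end{itemize}
Such a solution is purely imaginary by analyticity, and the radiation condition then forces it to be $o(1/|x|)$.

The first lemma replaces the eigenvalue assumption. For a finite rank theorem in the Born approximation, see \cite{Roz}.

\begin{lemma}\label{lem:rank}
If the functions $w(\cdot,z)$, $z\in\Gamma$, span a finite-dimensional space, then the scatterers coincide.
\end{lemma}

\begin{proof}
The solutions of the Helmholtz equation in $\Omega$ that vanish on $\partial\Omega$ form a finite-dimensional space. Choose a finite set $Z\subset\Omega$ on which no nonzero element of this space vanishes identically. The span $Y$ of the $w(\cdot,z)$, $z\in\Gamma\cup Z$, has finite dimension $N$. If a finite combination $\sum c_l\delta_{x_l}$ annihilates $Y$, then $\sum c_lw(x_l,\cdot)$ vanishes on $\Gamma\cup Z$. It therefore vanishes on $\partial\Omega$, in $\Omega$, and finally in $E$. Hence $w(\cdot,z)\in Y$ for every $z\in E$, and for suitable $x_m,z_l\in E$ and constants $c_{lm}$,
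\begin{equation}\label{rank}
w(x,z)=\sum_{l,m=1}^Nc_{lm}\,w(x,z_l)\,w(z,x_m),\qquad x,z\in E .
\end{equation}

\emph{Obstacles.} We follow the proof of \cite[Theorem 5.6]{CK13}. If $D_1\ne D_2$, we may assume that there is a point $x^*\in\partial E\cap\partial D_1$ outside $\overline D_2$. Take $z=x^*+t\nu(x^*)$, apply $\mathscr B_1$ to \eqref{rank} at $x=x^*$, and let $t\downarrow0$. The right-hand side stays bounded. The left-hand side equals $-\mathscr B_1(\Phi+v_2^s)(x^*,z)$, which is unbounded. Thus $D_1=D_2$.

Next, some nontrivial combination $\sum c_lw(\cdot,y_l)$, with $N+1$ distinct points $y_l\in E$, is zero. Then $\sum c_lv_1(\cdot,y_l)$ satisfies both boundary conditions. If these differ, it has zero Cauchy data and vanishes by Holmgren's theorem. This is impossible, since it has a pole.

\emph{Media.} Let $u_j(\cdot,d)$ be the total field for the incident wave $\ee^{\ii kx\cdot d}$, with far-field pattern $u_j^\infty$. Let $x$ and then $z$ tend to infinity in \eqref{rank}. By mixed reciprocity, the kernel
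\[
u_1^\infty(\hat x,d)-u_2^\infty(\hat x,d)=\frac{k^2}{4\pi}\int(n_1-n_2)\,u_1(y,-\hat x)\,u_2(y,d)\,\mathrm dy
\]
has rank at most $N$. Take concentric balls with $K\subset B\subset\subset B'$. We use two facts from \cite[Section 10.2]{CK13}, see also \cite{SU}. First, every $H^2(B')$ solution of $\Delta u+k^2n_ju=0$ is an $L^2(B)$ limit of combinations of the $u_j(\cdot,d)$. Second, for large $\zeta\in\C^3$ with $\zeta\cdot\zeta=0$ there is such a solution of the form $\ee^{\ii\zeta\cdot y}(1+\rho)$ with $\|\rho\|_{L^2(B')}=O(1/|\zeta|)$.

For an orthonormal frame $e_1,e_2,e_3$ put $\zeta(\tau,\alpha)=\ii\sqrt{\tau^2+\alpha^2}\,e_1+\tau e_2+\alpha e_3$. Use the vectors $\zeta(\tau,\alpha_l)$ for $n_1$ and $-\zeta(\tau,\beta_m)$ for $n_2$, with real $\alpha_l,\beta_m$, and let $\tau\to\infty$. We obtain
\[
\det\big[Q(\alpha_l-\beta_m)\big]_{l,m=0}^N=0,\qquad Q(t)=\int(n_1-n_2)\,\ee^{\ii te_3\cdot y}\,\mathrm dy .
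\]
Now take $\alpha_l=t+l\kappa$ and $\beta_m=m\kappa$, and let $\kappa\to\infty$. The Riemann--Lebesgue lemma gives $Q(t)^{N+1}=0$. Since $t$ and $e_3$ are arbitrary, $n_1=n_2$.
\end{proof}

We now pass to the complex domain. For $\xi\in\C^3$ write $\xi^2=\xi\cdot\xi$, without conjugation. With $r=|x-z|$ and $s=r^2=(x-z)^2$ we have
\[
2\pi r\big(|v_1|^2-|v_2|^2\big)=f+rg,
\]
where
\[
f=\cos(kr)\re w,\qquad g=2\pi\big(|v_1^s|^2-|v_2^s|^2\big)+\frac{\sin kr}{r}\im w .
\]
The functions $\cos kr$ and $r^{-1}\sin kr$ are entire in $s$, so $f$ and $g$ are real analytic on $E\times E$. Wherever $|v_1|=|v_2|$,
\begin{equation}\label{square}
f^2=s\,g^2 .
\end{equation}

Let $T$ be the boundary of a smooth convex body, and let $U$ be a component of $\R^3\setminus T$ with $\overline U\subset E$. Define the open set
\[
O=\{\xi\in\C^3:(\xi-y)^2\ne0\text{ for all }y\in T\}.
\]
Let $M$ be the set of pairs $(\xi,\beta)$, where $\xi\in O$ and $\beta$ is a continuous function on $T$ with $\beta(y)^2=(\xi-y)^2$. Since $T$ is connected and simply connected, $M$ is a two-sheeted covering of $O$. It is thus a complex manifold, on which each $\beta(y)$ is holomorphic. We regard $U$ as a subset of $M$ by taking $\beta(y)=|x-y|$. The conjugation $(\xi,\beta)\mapsto(\overline\xi,\overline\beta)$ fixes $U$ pointwise.

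For $y\in T$, the kernels $\Phi(\cdot,y)$ and $\partial_{\nu(y)}\Phi(\cdot,y)$ and their complex conjugates extend holomorphically from $U$ to $M$, continuously in $y$. Green's formula on $T$, applied in each variable, therefore extends $v_j^s$ and $\overline{v_j^s}$ holomorphically from $U\times U$ to $M\times M$. The same follows for $f$ and $g$.

For a connected real analytic surface $S\subset U$, let $C(S)$ be the smallest closed complex analytic subset of $M$ that contains $S$. We refer to \cite{Chirka} for the standard properties of analytic sets used below. An analytic set that contains an open piece of $S$ contains all of $S$, so $C(S)$ is irreducible. It has dimension $2$ or $3$. By minimality it is invariant under conjugation, and $S$ is not contained in its singular set. The projection $V(S)$ of $C(S)$ is a closed analytic subset of $O$ of the same pure dimension, and it is also invariant under conjugation. The identity theorem gives the following principle.
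\begin{itemize}
\item[(I)] If a holomorphic map from a domain of $\C$ into $O$ takes some arc into $S$, then its whole image lies in $V(S)$.
\end{itemize}

\begin{lemma}\label{lem:cone}
Let $S_1,S_2\subset U$ be disjoint connected real analytic surfaces with $|v_1|=|v_2|$ on $S_1\times S_2$. If $(\xi-\eta)^2=0$ for some $\xi\in V(S_1)$ and $\eta\in V(S_2)$, then $\re w=0$ on $S_1\times S_2$.
\end{lemma}

\begin{proof}
Put $C_j=C(S_j)$, $d_j=\dim C_j$ and $d=d_1+d_2$. By minimality, applied in one variable at a time, \eqref{square} holds on $C_1\times C_2$. The set $Z=\{s=0\}\subset C_1\times C_2$ is nonempty by hypothesis, so it has dimension $d-1$. We look for a regular point of $C_1\times C_2$ at which $s$ vanishes to first order.

Call a point of $C_j$ \emph{exceptional} if it is singular, or if $d_j=2$ and the normal vector $\nu$ there satisfies $\nu^2=0$. The regular points of $C_j$ form a connected manifold. Some of them lie on $S_j$, and these are not exceptional, since for $d_j=2$ the normal there is real. Hence the exceptional points are covered by countably many complex manifolds of dimension less than $d_j$.

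For fixed $\xi\in\C^3$, the real solutions $z$ of $(\xi-z)^2=0$ form a circle or a point, which cannot contain $S_2$. So each fibre of $Z$ over $C_1$ has dimension at most $d_2-1$. The part of $Z$ over the exceptional points of $C_1$ therefore has dimension at most $d-2$, and the same holds for $C_2$. The part of $Z$ whose two components project to the same point of $\C^3$ has dimension at most $d_1\le d-2$.

Consequently $Z$ contains a pair of non-exceptional points with projections $\xi\ne\eta$. The nonzero vector $\xi-\eta$ has square zero, so it is not normal to $C_1$. Thus $\mathrm ds\ne0$ at this point of the manifold $\operatorname{Reg}C_1\times\operatorname{Reg}C_2$. If $f$ did not vanish identically nearby, the left side of \eqref{square} would have even order along $\{s=0\}$ and the right side odd order. Since this manifold is connected and dense in $C_1\times C_2$, we get $f=0$ on $S_1\times S_2$. Finally, $r$ is not constant on $S_1\times S_2$, so $\cos kr\not\equiv0$ there and $\re w=0$.
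\end{proof}

The last lemma produces the required points $\xi$ and $\eta$ for surfaces of arbitrary shape. Let $\D$ be the unit disc, $\mathbb T=\partial\D$ and $\D^*=\D\setminus\{0\}$.

\begin{lemma}\label{lem:bidisc}
For $j=1,2$, let $A_j$ be a closed analytic subset of $\D^*\times\D^*$ without isolated points. Assume that $A_j$ is invariant under $(p,q)\mapsto(\overline q,\overline p)$ and contains a point $(p_j,\overline p_j)$. If
\begin{equation}\label{close}
|p_1-p_2|^2<(1-|p_1|^2)(1-|p_2|^2),
\end{equation}
then the projections of $A_1$ and $A_2$ to the first coordinate intersect.
\end{lemma}

\begin{proof}
Suppose that the projections are disjoint. After a slight dilation, which preserves \eqref{close}, we may assume that the $A_j$ are closed analytic subsets of a larger punctured bidisc. For small $\varepsilon>0$, let $A_j'$ be the connected component of $A_j\cap\{\varepsilon<|p|,|q|<1\}$ that contains $(p_j,\overline p_j)$. Let $K_j$ be the first projection of its closure. Then $K_1$ and $K_2$ are disjoint continua in $\overline\D$. By symmetry, both $p$ and $\overline q$ lie in $K_j$ for $(p,q)\in A_j'$.

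Let $h\ge0$ be harmonic near $K_j$, with $h\ge1$ on $K_j\cap\mathbb T$. The pluriharmonic function
\[
h(p)+h(\overline q)+\frac{\log|pq|}{\log\varepsilon}
\]
is at least $1$ on the boundary of $A_j'$, where $|p|$ or $|q|$ equals $1$ or $\varepsilon$. The minimum principle on analytic sets gives
\begin{equation}\label{half}
2h(p_j)\ge1-\theta_j,\qquad \theta_j=\frac{2\log|p_j|}{\log\varepsilon}.
\end{equation}
We take $\varepsilon$ so small that $\theta_j<1$. Then $K_j$ meets $\mathbb T$, for otherwise $h=0$ would be allowed.

Adjoin to each $K_j$ its reflection in $\mathbb T$. This gives two disjoint symmetric continua on the Riemann sphere. Their complement has exactly one doubly connected component. The core curve of this ring is symmetric, and it divides the sphere into two symmetric Jordan domains $\Delta_j\supset K_j$. Choose conformal maps $F_j:\Delta_j\to\D$ with $F_j(1/\overline p)=\overline{F_j(p)}$ and $F_j(p_j)=\ii t_j$, where $0<t_j<1$. The function
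\[
h=1-\frac2\pi\arg\frac{1+F_j}{1-F_j}
\]
is positive and harmonic in $\Delta_j$, and equals $1$ on $\Delta_j\cap\mathbb T$. Since $h(p_j)=1-\frac4\pi\arctan t_j$, inequality \eqref{half} yields
\begin{equation}\label{tj}
t_j\le\tan\big(\tfrac\pi8(1+\theta_j)\big).
\end{equation}

Let $m(t)$ be the conformal modulus of $\D\setminus[-t,t]$, a strictly decreasing function of $t$. The arc $\ell_j=F_j^{-1}([-\ii t_j,\ii t_j])$ joins $p_j$ to $1/\overline p_j$. The disjoint rings $\Delta_j\setminus\ell_j$ both separate $\ell_1$ from $\ell_2$. By superadditivity of the modulus, the complement of $\ell_1\cup\ell_2$ has modulus at least $m(t_1)+m(t_2)$.

An automorphism of $\D$ takes $p_1,p_2$ to $-\rho,\rho$ for some $\rho\in(0,1)$. Teichm\"uller's theorem \cite[Chapter 4]{Ahlfors} states, after a M\"obius transformation, that among all rings separating $\{-1/\rho,-\rho\}$ from $\{\rho,1/\rho\}$ the complement of $[-1/\rho,-\rho]\cup[\rho,1/\rho]$ has the largest modulus. The imaginary axis cuts this ring into two halves of modulus $m(t)$, where $t=(1-\rho)/(1+\rho)$. Hence $m(t_1)+m(t_2)\le2m(t)$, and so $t\le\max(t_1,t_2)$.

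Letting $\varepsilon\to0$ in \eqref{tj}, we find $t\le\tan(\pi/8)=\sqrt2-1$. Thus $\rho\ge\sqrt2-1$, that is, $2\rho\ge1-\rho^2$. This contradicts \eqref{close}, which is invariant under automorphisms of $\D$.
\end{proof}

\subsection{Uniqueness results}

We can now prove our main result on Problem \ref{prob}.

\begin{theorem}\label{thm:main}
Let $\Sigma$ and $\Gamma$ be admissible with respect to $G$ and $\Omega$, and assume \eqref{standing} and one of the conditions {\rm(A)--(D)}. Suppose that, for one arbitrary $k>0$,
\begin{equation}\label{data}
|v_1(x,z)|=|v_2(x,z)|,\qquad (x,z)\in\Sigma\times\Gamma .
\end{equation}

\noindent{\rm(i)} If the scatterers are obstacles, then $D_1=D_2$ and $\mathscr B_1=\mathscr B_2$.

\noindent{\rm(ii)} If the scatterers are media, then $n_1=n_2$.
\end{theorem}

\begin{proof}
By analyticity, \eqref{data} and \eqref{square} hold on $\partial G\times\partial\Omega$. It suffices to show that $\re w$ vanishes on an open subset of $\partial G\times\partial\Omega$, and hence on all of it. Indeed, the functions $\re w(\cdot,z)|_G$, $z\in\Gamma$, then belong to the finite-dimensional space of solutions in $G$ with zero boundary values. By (R), the real span of the $w(\cdot,z)$ is finite-dimensional, and Lemma \ref{lem:rank} applies.

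In cases (A)--(C) we verify the hypothesis of Lemma \ref{lem:cone} for suitable pieces $S_1\subset\partial G$ and $S_2\subset\partial\Omega$. Given an orthonormal frame $e_1,e_2,e_3$, put
\[
L(p,q)=\frac{p+q}2\,e_1+\frac{p-q}{2\ii}\,e_2,\qquad p,q\in\C .
\]
Then $L(p,q)^2=pq$ and $\overline{L(p,q)}=L(\overline q,\overline p)$. We identify $p\in\C$ with the real point $L(p,\overline p)$.

\medskip\noindent\emph{Case} (A). After translating and rescaling, we take the separating sphere $T$ to be the unit sphere. Let $U$ be the side containing $x$ and $z$. Moving these points slightly along the surfaces, we may assume that they are not the origin. Choose the frame so that $x,z$ are points $p_1,p_2$ of the plane spanned by $e_1,e_2$. Let $W$ be the intersection of $U$ with this plane, so that $W=\D$ or $W=\C\setminus\overline\D$.

We claim that
\begin{equation}\label{slice}
L(W\times W)\subset O .
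\end{equation}
Write $y\in T$ as $L(b,\overline b)+y_3e_3$, where $|b|\le1$. Then
\[
(L(p,q)-y)^2=q(p-b)+1-p\overline b,\qquad |1-p\overline b|^2-|p-b|^2=(1-|p|^2)(1-|b|^2).
\]
If $|p|,|q|<1$, these formulas give $|q(p-b)|<|1-p\overline b|$. If $|p|,|q|>1$, they give the opposite strict inequality. This proves \eqref{slice}.

Let $S_1,S_2\subset U$ be connected neighbourhoods of $x$ in $\partial G$ and of $z$ in $\partial\Omega$, and put
\[
A_j=\{(p,q)\in W\times W:\ pq\ne0,\ L(p,q)\in V(S_j)\}.
\]
These analytic sets have no isolated points, since $V(S_j)$ has codimension at most one at each of its points. They are invariant under $(p,q)\mapsto(\overline q,\overline p)$ and contain $(p_j,\overline p_j)$. If $W=\C\setminus\overline\D$, we map them into $\D^*\times\D^*$ by $(p,q)\mapsto(1/p,1/q)$. In either case \eqref{A} becomes \eqref{close}. Lemma \ref{lem:bidisc} provides points $(p,q)\in A_1$ and $(p,q')\in A_2$ with the same $p$. Then $(L(p,q)-L(p,q'))^2=0$, as required.

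\medskip\noindent\emph{Case} (B). Normalize $T$, $U$ and $W$ as before, now choosing the plane to contain $z$ and the centre $c$ of $G$. Let $R$ be the radius of $G$ and take $S_1=\partial G$. Consider the holomorphic curve
\[
\gamma(p)=L\Big(p,\ \overline c+\frac{R^2}{p-c}\Big),
\]
which maps the circle $|p-c|=R$ into $\partial G$. For $p\in W\setminus G$, the conjugate of the second argument is the inverse of $p$ in this circle, and so belongs to $\overline G$. By \eqref{slice}, $\gamma$ maps a neighbourhood of the connected set $W\setminus G$ into $O$. By (I), $\gamma(z)\in V(S_1)$. Since $(\gamma(z)-L(z,\overline z))^2=0$, any connected neighbourhood $S_2\subset U$ of $z$ in $\partial\Omega$ will do.

\medskip\noindent\emph{Case} (C). Let $G=B(c_1,R_1)$ and $\Omega=B(c_2,R_2)$. Choose a smooth convex body that contains $K$ in its interior and contains neither centre. Let $T$ be its boundary and $U$ its exterior. There are unit vectors $\omega_j$ with $\omega_j\cdot(y-c_j)<0$ for all $y\in T$, and we may arrange that $\omega_1\cdot(c_1-c_2)\ne0$. Take $e_3$ orthogonal to $\omega_1$ and $\omega_2$, so that each $\omega_j$ is identified with a unimodular complex number.

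The curves $\gamma_j(\tau)=c_j+R_jL(\tau,1/\tau)$ map $\mathbb T$ into the two spheres. For $y\in T$, write $y-c_j=L(b,\overline b)+he_3$. Then $\re(\omega_j\overline b)<0$ uniformly in $y$, and
\[
(\gamma_j(\tau)-y)^2=R_j^2+|y-c_j|^2-R_j\big(\tau\overline b+b/\tau\big).
\]
This is nonzero for all large $|\tau|$, because $|b|$ is bounded below. For $\tau=\ii t\omega_j$ with $t>1$, its imaginary part is $-R_j(t-1/t)\re(\omega_j\overline b)\ne0$. For $t=1$, the point $\gamma_j(\ii\omega_j)$ is real and lies in $U$. Let $S_j\subset U$ be a connected neighbourhood of this point in the corresponding sphere. By (I), $\gamma_j(\tau)\in V(S_j)$ for all large $|\tau|$.

Now write $c_1-c_2=L(a,\overline a)+he_3$. Our choice of $\omega_1$ ensures that $a\ne0$. With $\sigma=a+R_1\tau-R_2\tau'$,
\[
(\gamma_1(\tau)-\gamma_2(\tau'))^2=\sigma\Big(\overline a+\frac{R_1}\tau-\frac{R_2}{\tau'}\Big)+h^2 .
\]
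As $\tau\to\infty$, this converges locally uniformly in $\sigma$ to $\overline a\sigma+h^2$. By Hurwitz's theorem it vanishes for some arbitrarily large $\tau$ and $\tau'$.

\medskip\noindent\emph{Case} (D). If $|\xi-c|<\delta$ and $y\in\partial B(c,3\delta/2)$, then $\re(\xi-y)^2>0$. Fix $z\in\Gamma$. By Green's formula on $\partial B(c,3\delta/2)$, the function $(f^2-sg^2)(\cdot,z)$ extends holomorphically to $|\xi-c|<\delta$. It vanishes on $\partial G$, hence identically by (D), and hence throughout $E$. If $f(\cdot,z)\not\equiv0$, the lowest order Taylor terms of $f$ and $g$ at $x=z$ are nonzero polynomials $P$ and $Q$ with $P^2=|x-z|^2Q^2$. This is impossible, because the polynomial $|x-z|^2$ is irreducible. Thus $\re w(\cdot,z)=0$, and the proof is complete.
\end{proof}

\begin{remark}\label{rem:sharp}
The constant in \eqref{A} is optimal for the step from $|v_1|=|v_2|$ to $\re w=0$ on $S_1\times S_2$. That step uses only the Helmholtz equation for $v_j-\Phi$ on one side of the sphere. In the half-space $x_3>0$, let
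\[
v_1=\Phi,\qquad v_2(x,z)=\Phi(x,z)-2\Phi\big(x,(-z_1,z_2,-z_3)\big).
\]
Both $v_j-\Phi$ are regular symmetric solutions there, and $v_2=-v_1$ whenever $x_1=x_3$ and $z_1=-z_3$. For $x=(1,0,1)$, $z=(-1,0,1)$ and balls exhausting the half-space, the ratio of the two sides of \eqref{A} tends to $1$. This example involves neither a bounded scatterer nor admissible surfaces, so it does not disprove uniqueness in Problem \ref{prob}. That question remains open when (A)--(D) all fail.
\end{remark}

Condition (D) places no restriction on position. It can always be achieved by an arbitrarily small deformation of one surface, and the same deformation serves for all scatterers in a given compact set.

\begin{theorem}\label{thm:dense}
Let $K_0$ be compact, and let $G$ be a bounded domain with connected real analytic boundary whose closure lies in the unbounded component of $\R^3\setminus K_0$. In suitable Cartesian coordinates there is a real analytic function $\psi$ on $\R$ with the following property. For all small $\varepsilon\ne0$, the image $G_\varepsilon$ of $G$ under $x\mapsto x+\varepsilon\psi(x_1)e_3$ satisfies {\rm(D)} whenever $K\subset K_0$.
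\end{theorem}

\begin{proof}
Choose coordinates in which $\partial G$ is a graph $x_3=\varphi(x_1,x_2)$ near the origin, with $\varphi(0)=0$. Choose $\delta$ so that $B(0,2\delta)$ misses $K_0$. Take $\sigma>0$ so small that $\varphi$ is holomorphic for $|\xi_1|,|\xi_2|<2\sigma$ and its complex graph lies in $|\xi|<\delta/2$. Put
\[
\psi(t)=\tfrac12\big[(t+\ii\sigma)^{\sqrt2}+(t-\ii\sigma)^{\sqrt2}\big],
\]
with principal branches for real $t$, and let $0<|\varepsilon|(3\sigma)^{\sqrt2}<\delta/4$.

Suppose that $F$ is holomorphic in $|\xi|<\delta$ and vanishes on $\partial G_\varepsilon$. Then $F(t,x_2,\varphi(t,x_2)+\varepsilon\psi(t))=0$ for small real $t$ and $x_2$. Continue this identity repeatedly around $t=-\ii\sigma$ within $|t|<2\sigma$. Each circuit multiplies the first term of $\psi$ by $\ee^{2\pi\ii\sqrt2}$. Hence the function $\zeta\mapsto F(t,x_2,\varphi(t,x_2)+\zeta)$, which is holomorphic in $|\zeta|<\delta/2$, has infinitely many zeros in $|\zeta|\le\delta/4$. It vanishes for all small real $t$ and $x_2$, and so $F=0$.
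\end{proof}

If superposition is allowed, no geometric condition is needed, and one real function can replace the three in \eqref{three}.

\begin{theorem}\label{thm:any}
Let $\Sigma$ and $\Gamma$ be admissible, assume \eqref{standing}, and let $z_0\notin K\cup\Sigma\cup\Gamma$ be such that $v_1(\cdot,z_0)\not\equiv0$ on $\Sigma$. If the function
\[
|v_j(x,z_0)+v_j(x,z)|^2-|v_j(x,z)|^2,\qquad (x,z)\in\Sigma\times\Gamma,
\]
is the same for $j=1$ and $j=2$, then the scatterers coincide.
\end{theorem}

\begin{proof}
For $x\in\Sigma$ put $\mu_j(x)=v_j(x,z_0)$ and
\[
F_x=\overline{\mu_1(x)}\,v_1(\cdot,x)-\overline{\mu_2(x)}\,v_2(\cdot,x).
\]
By hypothesis and reciprocity, $2\re F_x=|\mu_2(x)|^2-|\mu_1(x)|^2$ on $\Gamma$, and hence on $\partial\Omega$. The solutions in $\Omega$ with constant boundary values form a finite-dimensional space. By (R), the real span of all the $F_x$ is therefore finite-dimensional.

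If $\mu_1\ne\mu_2$ on an open part of $\Sigma$, the corresponding $F_x$ have poles at distinct points and are linearly independent. So $\mu_1=\mu_2$ and $F_x=\overline{\mu_1(x)}\,w(\cdot,x)$. It remains to apply Lemma \ref{lem:rank} to the admissible surface $\{x\in\Sigma:\mu_1(x)\ne0\}$.
\end{proof}

\begin{remark}
The condition on $z_0$ is automatic when $k^2$ is not a Dirichlet eigenvalue in $G$, as in \cite{ZSGL}. If it failed, $v_1(\cdot,z_0)$ would vanish on $\partial G$. It would then vanish in $G$ if $z_0\notin\overline G$, and near infinity if $z_0\in G$, by uniqueness for the direct problem with $G$ added as a sound-soft obstacle. By analyticity, both contradict the pole at $z_0$.
\end{remark}

\section{Uniqueness for locally perturbed half-planes}\label{sec:half}

\subsection{Problem statement}

We take the two-dimensional model from \cite[Section 3]{ZSGL}. For $j=1,2$, let $\Gamma_j$ be the graph of a compactly supported $C^2$ function, and let $D_j$ now denote the region above it. The flat part of $\Gamma_j$ is sound-soft or sound-hard; call this condition $\mathscr B_{c,j}$. The perturbed part carries a condition $\mathscr B_{p,j}$, which is $u=0$ on one portion and $\partial_\nu u+\lambda u=0$ on the rest, with $\lambda$ continuous and $\im\lambda\ge0$. The total field is
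\[
u_j(x,z)=\frac\ii4H_0^{(1)}(k|x-z|)+u_j^s(x,z),
\]
with $u_j^s(\cdot,z)$ radiating. The domain $D_0=D_1\cap D_2$ is simply connected. We identify $\R^2$ with $\C$ and fix a conformal map $\Psi:D_0\to\D$.

We use two facts from \cite{ZSGL}. The fields $u_j^s$ are symmetric (Lemma 3.1 there). If $u_1^s=u_2^s$ on $D_0\times D_0$, then the curves and their boundary conditions coincide (the last step in the proof of Theorem 3.1 there).

\begin{definition}[Admissible curve]
Let $\Omega$ be bounded by an analytic Jordan curve, with $\overline\Omega\subset D_0$, and suppose that $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Any open arc of $\partial\Omega$ is called admissible with respect to $\Omega$.
\end{definition}

The inverse problem is to find the rough surface and its boundary conditions from $|u(x,z)|$, with $x$ and $z$ on two admissible curves.

\subsection{Uniqueness result}

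In the plane, solutions continue to the whole product of a simply connected domain with its conjugate \cite{Vekua}. For this reason circles require no condition on position.

\begin{theorem}\label{thm:half}
Let $\Sigma$ and $\Lambda$ be admissible with respect to $G$ and $\Omega$, where $\overline G\cap\overline\Omega=\emptyset$. Assume that one of $G$ and $\Omega$ is a disc, or that
\begin{equation}\label{A2}
|\Psi(x)-\Psi(z)|^2<(1-|\Psi(x)|^2)(1-|\Psi(z)|^2)
\end{equation}
for some $x\in\partial G$ and $z\in\partial\Omega$. If $|u_1|=|u_2|$ on $\Sigma\times\Lambda$, then $\Gamma_1=\Gamma_2$, $\mathscr B_{c,1}=\mathscr B_{c,2}$ and $\mathscr B_{p,1}=\mathscr B_{p,2}$.
\end{theorem}

\begin{proof}
Let $W=\{|\Psi|<\rho\}$, with $\rho<1$ so close to $1$ that $\overline G\cup\overline\Omega\subset W$ and that \eqref{A2}, if assumed, holds for $\Psi/\rho$. Put $M=\{(p,q):p,\overline q\in W\}$, and embed $W$ in $M$ by $p\mapsto(p,\overline p)$. The function $s=r^2$ extends to $M\times M$ as $(p-p')(q-q')$.

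The fundamental solution is $-\frac1{4\pi}J_0(kr)\log s$ plus an entire function of $s$. For $y\in\partial W$, the function $\log[(p-y)(q-\overline y)]$ has a unique holomorphic branch on $M$ that is real on $W$. Green's formula therefore extends $u_j^s$ and $\overline{u_j^s}$ holomorphically to $M\times M$. With $w=u_1^s-u_2^s$, the equality of the data becomes
\begin{equation}\label{log}
f\log s=g\quad\text{on }\partial G\times\partial\Omega,\qquad f=J_0(kr)\re w,
\end{equation}
where $f$ and $g$ are holomorphic on $M\times M$.

We claim that $f=0$ on $\partial G\times\partial\Omega$, and suppose the contrary. The argument rests on an elementary observation. If $f,g,s$ are holomorphic on a disc, $s\not\equiv0$ has a zero, and
\begin{equation}\label{form}
f^2\,\mathrm ds=s\,(f\,\mathrm dg-g\,\mathrm df),
\end{equation}
then $f\equiv0$. For otherwise $\mathrm ds/s=\mathrm d(g/f)$, and only the left side has a nonzero residue. Differentiating \eqref{log} shows that \eqref{form} holds along $\partial G\times\partial\Omega$.

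Let $C_1$ and $C_2$ be the smallest closed analytic subsets of $M$ containing $\partial G$ and $\partial\Omega$. They are irreducible and invariant under $(p,q)\mapsto(\overline q,\overline p)$. We first show that they are curves. Extend a local analytic parametrization of $\partial\Omega$ to a holomorphic map $t\mapsto z(t)$ from a small disc into $M$. If $C_1=M$, then \eqref{form} holds in the variable $t$ for every fixed $\xi\in M$. For $\xi$ near $z(0)$, the function $s(\xi,z(\cdot))$ has a zero and does not vanish identically, by Hurwitz's theorem. So $f(\xi,z(\cdot))\equiv0$ for these $\xi$, and hence for all $\xi$, contrary to our assumption. Thus $\dim C_1=1$, and likewise $\dim C_2=1$.

Next, the first projections of $C_1$ and $C_2$ meet. Under \eqref{A2} this follows from Lemma \ref{lem:bidisc}. To apply it, map $M$ onto the bidisc by $(p,q)\mapsto(\Psi(p)/\rho,\overline{\Psi(\overline q)}/\rho)$ and remove the coordinate axes, moving $x$ and $z$ slightly if necessary. If $G$ is a disc with centre $c$ and radius $R$, then, as in case (B) above, $C_1$ contains $(p,\overline c+R^2/(p-c))$ for every $p\in W\setminus G$, and in particular for $p\in\partial\Omega$. The case where $\Omega$ is a disc is symmetric.

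Let $X$ be the product of the normalizations of $C_1$ and $C_2$, a connected complex manifold. We have just shown that $s$ has a zero on $X$. Near a regular real point, each $C_j$ is the complexification of the corresponding arc, so \eqref{form} holds on $X$. Choose a small holomorphic disc through a zero of $s$ on which $fs\not\equiv0$. This contradicts the observation above and proves the claim.

Since $J_0(kr)\not\equiv0$ on $\partial G\times\partial\Omega$, we have $\re w=0$ there. Admissibility gives $\re w=0$ on $G\times\Omega$, and hence on $D_0\times D_0$. For fixed $z$, the radiation condition now yields $w(x,z)=o(|x|^{-1/2})$. Each $u_j(\cdot,z)$ extends by odd or even reflection to a radiating solution outside a large disc. The two far-field patterns agree on the upper semicircle, and so everywhere by analyticity. By Rellich's lemma and analytic continuation, $w=0$ on $D_0\times D_0$. The theorem follows from the second fact quoted from \cite{ZSGL}.
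\end{proof}

\begin{remark}
If both rough surfaces lie below the line $x_2=h$, the Schwarz--Pick lemma shows that \eqref{A2} holds as soon as $x_2,z_2>h$ and $|x-z|^2<4(x_2-h)(z_2-h)$.
\end{remark}

\end{document}
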